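# Extreme events in a Morse chain: exact limit laws from Hamiltonian dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a ring of harmonically coupled Morse oscillators, whose extreme events were studied numerically by Mulhern, Bialonski and Kantz. For long rings and high amplitude thresholds we derive the statistics of these events from the equations of motion. The results hold at every coupling strength and at every energy density for which the microcanonical ensemble exists. The event rate is asymptotically a pure exponential in the threshold, and the motion around an event converges to an explicit random field shaped like a pyramid in space and time. On time windows that grow more slowly than the logarithm of the ring size, events form a compound Poisson process. The largest amplitude then obeys a Gumbel law, and waiting times split into a correlated and an exponential part. A closed formula for the rate of repeated events has arbitrarily many peaks at unit energy density and weak coupling. No ergodicity or mixing of the flow is assumed.

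## I. Introduction

Rare and very large excursions matter in many settings, from ocean waves to weather and optics [1]. A theory of such events should say how often they occur, how large they are, what they look like, and how they follow one another. For deterministic systems with many degrees of freedom, the answers usually come from simulation.

Rigorous results are available in special situations. For expanding and hyperbolic maps, decay of correlations leads to extreme value laws and compound Poisson statistics [2]. For dispersive waves, the large deviation picture of Ref. [3] has been proved for small random data, where it gives the logarithm of the probability of a rogue wave [4]. Neither approach covers a strongly anharmonic Hamiltonian lattice at finite energy density.

Such a lattice was proposed as a model of extremes by Mulhern, Bialonski and Kantz [5]. Simulating 100 Morse oscillators, they fitted event amplitudes by $a\exp(-bq^c)$ with $c$ near one. They also found exponentially localised mean profiles, and waiting times with a peaked, correlated regime followed by an exponential one. Their chain is the Peyrard–Bishop model of DNA [6]. Its thermodynamics and static domain walls are well understood [7], and bubble lifetimes in a closely related model have been measured numerically [8]. To our knowledge, no limit theorem for its extremes in space and time has been obtained.

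In this paper we obtain such theorems for amplitude extremes. Theorem 1 gives the event rate with its prefactor, and the law of the motion around an event. Theorem 2 gives the joint law of all events on the ring. Theorem 3 gives the rate of repeated events and locates its peaks. The mechanism is that a very high unit lifts many neighbours onto the flat part of the potential, where the motion stays linear until long after the event has ended.

Several ideas are borrowed. Viewing a process from a crossing is due to Kac and Slepian [9]. The random walk behaviour of a Markov chain near an extreme is due to Smith and Perfekt [10]. Our limit field is of the type underlying Brown–Resnick processes [11]. The block method and the two-part form of the waiting time law come from the theory of mixing sequences [12], and the iteration used to localise the dynamics is classical [13].

## II. System

The ring has $N$ units and Hamiltonian

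$$H=\sum_{n}\Big[\tfrac12p_n^2+U(q_n)+\tfrac\kappa2(q_{n+1}-q_n)^2\Big],\qquad U(q)=(1-e^{-q})^2, \tag{1}$$

so that

$$\ddot q_n=\kappa(q_{n+1}+q_{n-1}-2q_n)-U'(q_n). \tag{2}$$

We fix $\kappa>0$ and an energy density $\varepsilon\in(0,1]$. Ref. [5] has $\varepsilon=1$. The initial state is drawn from the invariant measure $\mathbb P\propto\delta(H-\varepsilon N)\,dp\,dq$. For $\varepsilon>1$ this measure has infinite mass, because the whole ring can move off to infinity.

As in Ref. [5], an *event* is a pair $(n,t)$ at which $q_n$ crosses a threshold $u$ upwards. It ends when $q_n$ returns to $u$. All limits are taken with

$$N\to\infty,\qquad u\to\infty,\qquad u=O(\log N).$$

Positive constants $c,C$ do not depend on $N$ or $u$. "With high probability" means with probability tending to one. We shall use $|U'|+|U''|\le C(1+U)$, and $0\le U'(q)\le2e^{-q}$ for $q\ge0$.

Events are counted by the flux through the surface $q_0=u$, which is Rice's formula [14]. For a function $\Phi\ge0$ of the state,

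$$\mathbb E\sum_{\text{events }(0,t),\ 0\le t\le1}\Phi(\text{state at }t)=\mathbb E\big[\Phi\,p_0^+\,\delta(q_0-u)\big]=:\nu(u)\,\mathbb E^u[\Phi], \tag{3}$$

where $x^+=\max(x,0)$. This defines the event rate per unit, $\nu(u)$, and the probability law $\mathbb P^u$ of the chain seen from a typical event.

We also use Bulinskaya's lemma [14]: a $C^1$ process with locally bounded one-time densities is almost surely never tangent to a given level.

### A. Transfer operator

For $\beta>0$, let $g$ be the centred Gaussian density of variance $\sigma^2=1/(\beta\kappa)$. Put

$$w(x)=e^{\beta(1-U(x))/2},\qquad K(x,y)=w(x)g(x-y)w(y).$$

Let $\Lambda=e^{\varphi}$ be the norm of the positive semidefinite operator $K$ on $L^2(\mathbb R)$. Test functions spread over the plateau of $U$ show that $\varphi\ge0$. Define

$$\lambda=\sqrt{2\varphi}/\sigma,\qquad s=\lambda\sigma^2,\qquad b=2\lambda=\sqrt{8\beta\kappa\varphi}. \tag{4}$$

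**Lemma 1.** *If $\varphi>0$, then $\Lambda$ is a simple isolated eigenvalue with a positive normalised eigenfunction $\psi$. The function $h=\psi/w$ is bounded, and $m(x)=e^{\lambda x}h(x)$ tends to a limit $A\in(0,\infty)$ as $x\to\infty$.*

*Proof.* Since $w-1_{x>0}\in L^2$, the operator $K$ is a Hilbert–Schmidt perturbation of one of norm at most one. So $\Lambda$ is an isolated eigenvalue. It is simple, with $\psi>0$, because the kernel is positive. From $\Lambda h=g*(w\psi)$, the function $h$ is bounded, continuous and positive.

Iterating the same equation gives

$$h=G*[(w^2-1)h],\qquad G=\sum_{k\ge1}\Lambda^{-k}g^{*k}.$$

We have $\Lambda^{-1}e^{\lambda x}g(x)=g(x-s)$. Hence $e^{\lambda x}G(x)$ is the renewal density of a Gaussian walk with drift $s$, which is bounded and tends to $1/s$. In particular $G(x)\le Ce^{-\lambda|x|}$.

Since $|w^2-1|\le C\min(1,e^{-x})$, a decay rate $a$ for $h$ at $+\infty$ improves to any rate below $\min(a+1,\lambda)$. After finitely many steps $(w^2-1)m$ is integrable. Dominated convergence then gives $m(x)\to A=s^{-1}\int(w^2-1)m$.

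For positivity, write

$$m(x)=\int g(y-x+s)\,w(y)^2m(y)\,dy,$$

and iterate along the walk with drift $-s$ until it enters $(-\infty,0]$. Before that time $w\ge1$. The entry point lies in $[-1,0]$ with probability bounded below, because the Gaussian hazard rate is increasing. Thus

$$m(x)\ge c\min_{[-1,0]}h\qquad(x>0), \tag{5}$$

with $c$ uniform for $\beta$ in compact sets. ∎

The rest of the spectrum lies in $[0,\rho\Lambda]$ for some $\rho<1$, and $\|K(x,\cdot)\|_2\le Cw(x)$. Consequently, for $n\ge1$,

$$\begin{aligned}\|\Lambda^{-n}K^n(x,\cdot)-\psi(x)\psi\|_2&\le C\rho^nw(x),\\ |\Lambda^{-n}K^n(x,y)-\psi(x)\psi(y)|&\le C\rho^nw(x)w(y).\end{aligned} \tag{6}$$

The next lemma fixes the temperature and shows that the chain is always in its bound phase.

**Lemma 2.** *The function $F(\beta)=\varphi(\beta)-\log\beta+(\varepsilon-1)\beta$ has a unique minimiser. There $\varphi>0$, $F'=0$ and $F''>0$. If $\varepsilon=1$, this value of $\varphi$ tends to zero as $\kappa\to0$.*

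*Proof.* The kernel $\beta^{-1/2}K$ is pointwise log-convex in $\beta$, and hence so is its norm. Thus $F+\frac12\log\beta$ is convex, and $F$ is strictly convex. Moreover,

$$\sqrt{\kappa/2\pi}\;e^{\beta-1-\kappa/2}\le\Lambda\le1+\sqrt{\beta\kappa}\,e^\beta. \tag{7}$$

For the lower bound, test $K$ on the indicator of $[0,\beta^{-1/2}]$. For the upper bound, let $\mathsf g$ be convolution by $g$. Bounding a norm by a trace gives

$$\Lambda=\|\mathsf g^{1/2}w^2\mathsf g^{1/2}\|\le1+g(0)\int(w^2-1)^+,$$

and $\int(w^2-1)^+\le e^\beta\int(1-U)^+=2e^\beta$. By (7) and $\varphi\ge0$, $F$ diverges at both ends of $(0,\infty)$, so it has a unique minimiser.

The operator $K$ is analytic in $\beta$ for $\operatorname{Re}\beta>0$, so $\varphi$ is analytic where it is positive. Rescaling $x$ by $\sigma$ and differentiating the eigenvalue gives

$$\varphi'=\int\psi^2\,\big(1-U+\tfrac12xU'\big)\,dx .$$

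Let $\varphi\to0$ with $\beta$ in a compact set. By (5) and $\|\psi\|_2=1$, we have $\min_{[-1,0]}h\le C\sqrt\lambda\to0$. The equation $\Lambda h=g*(w\psi)$ then forces $\psi\to0$ locally in $L^1$. Since $\psi\le Cw$, it follows that $\varphi'\to0$.

Therefore $\varphi$ has derivative zero at each of its zeros. At such a point $F'=\varepsilon-1-1/\beta<0$, so the minimiser has $\varphi>0$. There $F''\ge1/(2\beta^2)$.

Finally, let $\varepsilon=1$, $\beta_0=\frac12\log(1/\kappa)$ and $0<a<1$. By (7), $\varphi(a\beta_0)\to0$ as $\kappa\to0$, and the minimiser obeys $\beta\le\beta_0+C+\varphi$. The inequality $F(\beta)\le F(a\beta_0)$ gives

$$\varphi\le o(1)-\log a+(C+\varphi)/\beta_0 .$$

Let $\kappa\to0$ and then $a\to1$. ∎

From now on $\beta$ is this minimiser. Let $\mu$ be the Gibbs state of the infinite chain. Its momenta are independent Gaussians of variance $1/\beta$. Its positions form a reversible Markov chain with invariant density $\psi^2$ and transition density

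$$\frac{K(x,y)\psi(y)}{\Lambda\psi(x)}=g(y-x+s)\,w(y)^2\,\frac{m(y)}{m(x)}. \tag{8}$$

By (6), for any set $S$ and any $n\ne0$,

$$\mu(q_n\in S\mid q_0=x)\le C\|1_S\psi\|_2/h(x). \tag{9}$$

### B. Rare configurations at fixed energy

We need equivalence of ensembles with a small *relative* error on rare configurations. For a constant $B>1$, define the interval

$$D=\{x:\ x\le Bu,\ U(x)\le Bu\}.$$

A configuration on a set of sites is *admissible* if $q_n\in D$ and $|p_n|\le u$ there. On $D$ we have $h\ge e^{-Cu}$. This follows from (5) for $x>0$, and from $h(x)\ge ce^{-Cx^2}$ for $x\le0$.

**Lemma 3.** *Fix $k$ and $B$. Take $k$ arcs of total length at most $u^{10}$, separated by gaps of at least $u^2$ sites. Uniformly over admissible configurations, their joint density under $\mathbb P$ is $1+o(1)$ times the product of their densities under $\mu$. Moreover, the density of $(q_0,p_0)$ is at most*

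$$C\big[\psi(x)^2+\rho^Nw(x)^2\big]e^{-\beta p^2/2} \tag{10}$$

*everywhere, and at most $CN^{3/2}e^{-x/2-\beta p^2/2}$ for $x>N^2$.*

*Proof.* Let $\omega$ be the configuration on the arcs. Up to a factor that does not depend on the arcs, its density is $\mathcal W(\omega)f_\omega(\varepsilon N)$. Here $f_\omega$ is the density of $H$ in the canonical ensemble conditioned on $\omega$. The weight $\mathcal W$ is the product of the Maxwell densities on the arcs, a factor $K/\Lambda$ for each bond in an arc, and a factor $\Lambda^{-n}K^n(x,y)$ for each gap with $n$ bonds and end values $x,y$.

By (6) and $h\ge e^{-Cu}$, $\mathcal W$ is $1+o(1)$ times the product of the $\mu$-densities. We claim that, uniformly over admissible $\omega$,

$$f_\omega(\varepsilon N)=(2\pi F''N)^{-1/2}(1+o(1)). \tag{11}$$

Split the potential energy into bond terms $\frac12[U(x)+U(y)]+\frac\kappa2(x-y)^2$. Discard the energy of the arcs, and of the $r=\lfloor u^2/3\rfloor$ bonds at each end of each gap. Put $S=\{x:|x|+U(x)>u^2\}$. By (6) and Cauchy–Schwarz, a given site of these end pieces lies in $S$ with conditional probability at most

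$$e^{Cu}\big(\|1_S\psi\|_2+\rho^{u^2/2}\big)\le e^{-cu^2}.$$

The discarded energy is therefore $o(\sqrt N)$ with high probability.

Let $z=\beta+i\xi$, and let $K_z$ be $K$ with $\beta$ replaced by $z$. The remaining $n'=n-2r$ bonds of a gap contribute the following factor to the characteristic function:

$$\big[e^{-i\xi}(\beta/z)^{1/2}\big]^{n'}\,\frac{\langle K^r(x,\cdot),K_z^{n'}K^r(y,\cdot)\rangle}{K^n(x,y)} .$$

By (6) and perturbation theory for a simple isolated eigenvalue, the quotient is $(\Lambda(z)/\Lambda)^{n'}(1+o(1))$ when $\xi\to0$. Each momentum outside the arcs contributes $(\beta/z)^{1/2}$. For $\xi=v/\sqrt N$ with $v$ fixed, we obtain

$$\mathbb E_{\rm can}\big[e^{-i\xi(H-\varepsilon N)}\mid\omega\big]=e^{N[F(z)-F(\beta)]}+o(1)\longrightarrow e^{-F''v^2/2}.$$

The momenta alone bound the modulus of the left side by $(1+\xi^2/\beta^2)^{-N/8}$. Fourier inversion and dominated convergence give (11). They also give $f_\omega\le CN^{-1/2}$ for every $\omega$, admissible or not.

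Suppose now that $q_0=x>N^2$. Since $H\le N$, all positions are within $N\sqrt{2/\kappa}$ of $x$, so they exceed $x/2$. The kinetic energy is then at most $2Ne^{-x/2}$. A gamma density of rate $\beta$ and shape at least two is at most $\beta^2y$ at $y$. Hence $f_\omega(\varepsilon N)\le CNe^{-x/2}$ for the single-site arc.

Integrating these estimates over one site shows that the normalising constant is asymptotic to $(2\pi F''N)^{-1/2}$. All assertions follow. ∎

By (3), Lemma 1 and Lemma 3, we can now fix $B$ so large that

$$\mathbb P(q_0\notin D)+(\text{rate at which }q_0\text{ crosses }\partial D)+\|1_{D^c}\psi\|_2\le Ce^{-4bu}. \tag{12}$$

## III. Dynamics

We first construct the motion that will be seen around an event. Let $W$ solve the harmonic equation on $\mathbb Z$,

$$\ddot W_n=\kappa(W_{n+1}+W_{n-1}-2W_n). \tag{13}$$

Its initial positions form a two-sided centred Gaussian walk with step variance $\sigma^2$ and $W_0(0)=0$. Its initial velocities are independent centred Gaussians of variance $1/\beta$.

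This field has stationary increments in space and time. Decomposition into modes of frequency $\omega_k=2\sqrt\kappa\,|\sin(k/2)|$ gives

$$\gamma_n(t):=\operatorname{Var}W_n(t)=\sigma^2\int_{-\pi}^{\pi}\frac{1-\cos kn\,\cos\omega_kt}{1-\cos k}\,\frac{dk}{2\pi}. \tag{14}$$

The function $\gamma$ itself solves (13), starting at rest from $\sigma^2|n|$. Therefore

$$Y_n(t)=W_n(t)-\lambda\gamma_n(t)$$

solves (13), starting from a walk with drift $-s$ on each side of the origin. Let $X$ have the law of $Y$ weighted by $\dot Y_0(0)^+$ and normalised. This only replaces the initial velocity at the origin by a Rayleigh variable.

Almost surely, as $|n|+|t|\to\infty$,

$$X_n(t)=-s\max\big(|n|,\sqrt\kappa\,|t|\big)+o(|n|+|t|). \tag{15}$$

To see this, rescale $k$ by $|n|+|t|$ in (14). Dominated convergence gives

$$\gamma_n(t)=\tfrac12\sigma^2\big(|n+\sqrt\kappa t|+|n-\sqrt\kappa t|\big)+o(|n|+|t|).$$

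Gaussian tail bounds and the Borel–Cantelli lemma give $W=o(|n|+|t|)$ at integer times. The variation of $W_n$ over a unit time interval has uniform Gaussian tails, because $\dot W$ is stationary. So (15) holds for $Y$, and hence for $X$.

By (15) and Bulinskaya's lemma, $X$ has finitely many zeros, all transversal. Let $\mathcal N\ge1$ be its number of upcrossings of zero, over all sites and all times.

**Theorem 1.** *The event rate satisfies*

$$\nu(u)=(1+o(1))\,\nu_0e^{-bu},\qquad\nu_0=A^2/\sqrt{2\pi\beta}. \tag{16}$$

*Put $M=\lfloor u/(10s)\rfloor$. There are $\delta>0$ and a coupling of $\mathbb P^u$ with $X$ such that, with high probability,*

$$|q_n(t)-u-X_n(t)|+|p_n(t)-\dot X_n(t)|\le e^{-\delta u}\qquad\text{for all }|n|\le2M,\ |t|\le\delta u. \tag{17}$$

*Proof.* Equation (16) follows from (3) and Lemmas 1 and 3.

*Initial data.* Let $\mu^u$ be $\mu$ conditioned on $q_0=u$ and weighted by $p_0^+$. By (9) and (12), the sites $|n|\le u^9$ are admissible with high $\mu^u$-probability. Lemma 3 then shows that $\mathbb P^u$ and $\mu^u$, restricted to these sites, differ by $o(1)$ in total variation.

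By (8), the $\mu^u$-density of $(q_1,\dots,q_{4M})$ relative to the walk with drift $-s$ started at $u$ is

$$\frac{m(q_{4M})}{m(u)}\prod_{n=1}^{4M}w(q_n)^2 .$$

This tends to one uniformly on paths that stay above $u/2$, and the walk does stay there with high probability. The negative side is independent and has the same law. We can therefore couple the initial data of $q$ and $u+X$ so that they agree on $|n|\le4M$ with high probability.

*A bound on the forces.* Let $\mathcal Q$ be the set of states with $q_n\in D$ for $|n|\le4M$. In $\mathcal Q$ we have $|\ddot q_0|\le Cu$. A stay in $\mathcal Q$ of duration at most $u$ thus contains at most $Cu^3$ events at site $0$ with $p_0\ge1/u$.

By (12), exits from $\mathcal Q$ occur at rate at most $Cue^{-4bu}$. So the events of this kind that are followed by an exit within time $u$ have rate at most $Cu^4e^{-4bu}=o(\nu)$. The same holds backwards in time. Hence, with high $\mathbb P^u$-probability, the state lies in $\mathcal Q$ for all $|t|\le u$.

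*Comparison with linear motion.* Put $d_n=q_n-u-X_n$. For small $\delta$, (15) gives $u/2\le u+X_n(t)\le2u$ on $|n|\le4M$, $|t|\le\delta u$, with high probability. In this region $|d_n|\le Cu$, and

$$|U'(q_n)|\le2e^{-u/4}+C|d_n| .$$

Indeed, if $|d_n|\le u/4$ then $q_n\ge u/4$, and otherwise we use $|U'(q_n)|\le Cu$.

Set $\Delta_j=\max_{|n|\le j}|d_n|$. Subtracting (13) from (2) gives, for $j<4M$ and a constant $a\ge1$ independent of $\delta$,

$$\Delta_j(t)\le\int_0^t(t-t')\big[a^2\Delta_{j+1}(t')+2e^{-u/4}\big]dt'. \tag{18}$$

After $M$ iterations,

$$\Delta_{3M}(t)\le2e^{at-u/4}+Cu\,\frac{(at)^{2M}}{(2M)!}.$$

For $t\le\delta u$ and small $\delta$, this is exponentially small in $u$. One integration of $\ddot d_n$ bounds the velocities. Negative times are treated in the same way. ∎

Because the crossings of $X$ are transversal, the duration of an event, its height, and the times of all nearby crossings converge jointly in law to those of $X$.

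## IV. Energy Localisation

Equations (15) and (17) give the shape of an extreme event. At the moment of crossing it is a tent of slope $s$, with random walk fluctuations. Afterwards a flat top spreads at the sound speed $\sqrt\kappa$ and sinks at speed $s\sqrt\kappa$. The growth of the event is the time reverse of this.

The flanks are thermal versions of the domain walls of Ref. [7]. As a check, (7) shows that $s^2=2\varphi/(\beta\kappa)$ tends to $2/\kappa$ as $\beta\to\infty$, which is the optimal slope found there.

The exponential profiles seen at moderate thresholds in Ref. [5] therefore do not describe very high amplitude events. Nor does the energy of such events gather on a few units. By (17), the local energy of unit $n$ at the crossing converges in law to

$$1+\tfrac12\dot X_n^2+\tfrac\kappa4\big[(X_{n+1}-X_n)^2+(X_n-X_{n-1})^2\big].$$

This variable does not depend on $u$, and has mean $1+(1+\varphi)/\beta$ for every $n\ne0$. A higher event involves more units, with the same energy per unit.

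We shall also need that no other high structure lies nearby. With high $\mathbb P^u$-probability,

$$q_n(0)\le0.95u\qquad\text{for all }M\le|n|\le u^9. \tag{19}$$

It suffices to check this under $\mu^u$. For $|n|\le4M$ it is the law of large numbers for the walk, which also gives $u/2\le q_{\pm4M}\le0.7u$. By the Markov property and (9), each further site then exceeds $0.95u$ with probability at most $Ce^{-\lambda u/4}$. A union bound proves (19).

## V. Statistics of Threshold Crossings

We now consider all events on the ring. Define the extremal index

$$\theta=\mathbb E[1/\mathcal N].$$

It is positive because $\mathcal N$ is finite. It is less than one because $X_1(0)>0$ has positive probability and forces a second upcrossing. Measuring $X$ in units of $\sigma$ and time in units of $\kappa^{-1/2}$ shows that $\theta$ depends only on $\varphi$.

Let $\Theta_X\in(0,\infty]$ be the first positive time at which $X$ crosses zero upwards at any site.

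**Theorem 2.** *Let $\tau\to\infty$ with $\tau=o(\log N)$, and choose $u$ so that $N\tau\nu_0e^{-bu}\to\alpha\in(0,\infty)$. Then the points $(n/N,t/\tau)$, taken over all events with $0\le t\le\tau$, converge in law to a compound Poisson process on the unit square. Its clusters have uniform intensity $\theta\alpha$ and independent sizes, with*

$$\operatorname{Prob}(\text{size}=k)=\frac{\operatorname{Prob}(\mathcal N=k)}{k\,\theta}.$$

*Moreover, $\theta=\operatorname{Prob}(\Theta_X=\infty)$.*

*Proof.* Here $u\sim b^{-1}\log N$. Divide the ring into blocks of length between $u^8$ and $2u^8$, separated by corridors of length $3\lceil u^7\rceil$. The corridors contain $o(1)$ events on average. For continuous $f\ge0$ on the unit square, put

$$Z_i=1-\exp\Big[-\sum f(n/N,t/\tau)\Big],$$

where the sum runs over the events of block $i$ during $[0,\tau]$. We must show that

$$\mathbb E\prod_i(1-Z_i)\to e^{-I},\qquad I=\alpha\int_{[0,1]^2}\mathbb E\,\frac{1-e^{-\mathcal Nf}}{\mathcal N}, \tag{20}$$

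since $e^{-I}$ is the Laplace functional of the stated limit.

*Step 1: a block holds at most one cluster.* Call an event *regular* if, with the origin moved to it, the following hold:

- (i) every event with $|n|\le M$ and $|t|\le\tau$ has $|n|+|t|\le\sqrt\tau$;
- (ii) $q_0(t)>0.95u$ for $|t|\le\tau$;
- (iii) inequality (19) holds;
- (iv) the ends of its block and of the time window are more than $\sqrt\tau$ away.

By (3), (15), (17) and (19), the expected number of irregular events on the whole ring during $[0,\tau]$ is $o(1)$.

Two regular events in one block are less than $M$ sites apart, since otherwise (ii) for one contradicts (iii) for the other. By (i), they are within space-time distance $\sqrt\tau$.

For each event, let $\mathcal N'$ count the events within that distance, itself included. By Theorem 1, $\mathcal N'$ converges in law to $\mathcal N$ under $\mathbb P^u$. If all events of a block are regular, each has $\mathcal N'$ equal to their total number. In that case

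$$Z_i=\sum_{\text{events}}\Big[\frac{1-e^{-\mathcal N'f(n/N,\,t/\tau)}}{\mathcal N'}+o(1)\Big],$$

where the error is uniform by continuity of $f$.

In any block, the weights $1/\mathcal N'$ of the regular events add up to at most one. Blocks containing an irregular event therefore contribute $o(1)$ in total to the expectation of either side. Formula (3) now gives

$$\sum_i\mathbb EZ_i\to I,\qquad\max_i\mathbb EZ_i\to0. \tag{21}$$

The same argument counts occupied blocks in two ways, by the weights $1/\mathcal N'$ and by their last events. Ties have probability zero by (3). Comparing the two counts gives $\theta=\operatorname{Prob}(\Theta_X=\infty)$.

*Step 2: the events of a block depend on local data.* Enlarge each block by $\lceil u^7\rceil$ sites on either side. Let $\tilde q$ solve (2) on the enlarged block, with the same initial data and with the two end units held fixed.

Suppose that these data are admissible and that the true positions there stay in $D$ up to time $\tau$. By (10) and (12), the probabilities of failure sum to $o(1)$ over the blocks. The conserved energy of $\tilde q$ is at most $Cu^{10}$, so $|U''|\le Cu^{10}$ between $q_n$ and $\tilde q_n$.

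Thus $q-\tilde q$ obeys the analogue of (18), with $a\le Cu^5$ and no source term. It is also bounded by a power of $u$. Since $a\tau=o(u^7)$, iteration across the added sites shows that positions and velocities in the block differ by at most $e^{-u^2}$.

Next we exclude grazing crossings. Let $\eta=N^{-2}$. If $|q_n-u|\le\eta$ and $|p_n|\le\eta$ at some time, both remain at most $2\eta$ for a time $c\eta/u$. By stationarity and (10), this has probability at most $C\tau u\eta$ per unit. The probability that $|q_n-u|\le\eta$ at $t=0$ or $t=\tau$ is at most $C\eta$. Both bounds sum to $o(1)$ over the ring.

Outside these cases, the upcrossings of $q$ and $\tilde q$ correspond one to one, at times differing by $o(1)$. Define $\tilde Z_i$ from $\tilde q$, and set it to zero for inadmissible data. Then

$$\sum_i\mathbb E|Z_i-\tilde Z_i|\to0. \tag{22}$$

*Step 3: different blocks decouple.* Each $\tilde Z_i$ is a nonnegative function of the initial data on one arc, and vanishes unless those data are admissible. For fixed $k$ and distinct blocks, Lemma 3 gives, uniformly,

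$$\mathbb E\big[\tilde Z_{i_1}\cdots\tilde Z_{i_k}\big]=(1+o(1))\prod_{j}\mathbb E\tilde Z_{i_j}. \tag{23}$$

By (21) and (22), the sum of (23) over $i_1<\dots<i_k$ tends to $I^k/k!$. Since $0\le\tilde Z_i\le1$, the Bonferroni inequalities give $\mathbb E\prod_i(1-\tilde Z_i)\to e^{-I}$. With (22), this proves (20). ∎

### A. Extreme Events: Amplitudes

**Corollary 1.** *For $\tau\to\infty$ with $\tau=o(\log N)$,*

$$\mathbb P\Big(b\max_{n,\ 0\le t\le\tau}q_n(t)-\log(\theta\nu_0N\tau)\le y\Big)\to\exp(-e^{-y}). \tag{24}$$

*The probability that a typical event rises above $u+y$ before it ends has a limit $Q(y)$, and*

$$\theta e^{-by}\le Q(y)\le e^{-by}\qquad(y>0). \tag{25}$$

*Proof.* Apply Theorem 2 with $\alpha=e^{-y}/\theta$. The maximum exceeds $u$ exactly when there is an event or some unit starts above $u$, up to a null set. By Lemma 3, the second possibility has probability $O(Ne^{-bu})=O(1/\tau)$. This gives (24).

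The limit $Q$ exists by Theorem 1. Each excursion above $u$ that passes $u+y$ contains exactly one last upcrossing of $u+y$. Upcrossings of $u+y$ have rate $(1+o(1))e^{-by}\nu(u)$. By Theorem 1 at level $u+y$ and (15), the limiting fraction of them that are last in this sense is at least $\operatorname{Prob}(\Theta_X=\infty)=\theta$. It is also at most one. ∎

In the fit $a\exp(-bq^c)$ of Ref. [5], the asymptotic values are therefore $c=1$ and $b=\sqrt{8\beta\kappa\varphi}$.

### B. Extreme Events: Waiting Times

Let $\Theta$ be the time from a typical event to the next event anywhere on the ring. This is the first of the two waiting times in Ref. [5].

**Corollary 2.** *Suppose that $\tau_0=1/(N\nu(u))$ tends to infinity and is $o(\log N)$. Then, for fixed $t,x>0$,*

$$\mathbb P^u(\Theta\le t)\to\operatorname{Prob}(\Theta_X\le t),\qquad\mathbb P^u(\Theta>x\tau_0)\to\theta e^{-\theta x}. \tag{26}$$

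*Proof.* The Palm–Khinchin identity for stationary simple point processes [15] reads

$$\mathbb P(\text{some event in }(0,x\tau_0])=\int_0^x\mathbb P^u(\Theta>x'\tau_0)\,dx'.$$

By Theorem 2, the left side tends to $1-e^{-\theta x}$. The integrands are monotone, so they converge to its derivative. This is the second limit.

For the first, take $\tau=\tau_0$ and cover $[0,\tau]$ by $j$ half-overlapping intervals of length $2\tau/j$. By Step 2 and Lemma 3 with $k=2$, the probability that two blocks have events in a common interval is at most $4/j+o(1)$. As $j$ is arbitrary, with high probability no two events in different blocks are within time $t$ of each other.

The total number of events is uniformly integrable, because it converges in law and its mean converges to the mean of the limit. By (3), a typical event is therefore followed within time $t$ only by members of its own cluster, with high probability. Theorem 1 completes the proof. ∎

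A fraction $1-\theta$ of the waiting times thus forms a correlated regime, whose law is given by $X$. The remaining fraction $\theta$ is exponential with mean $\tau_0/\theta$.

## VI. Peak Structure: Are Breathers Needed?

The second waiting time of Ref. [5] runs from the end of an event to the start of the next one at the same site. Its histogram has several peaks. These were traced there to subthreshold oscillations, and discrete breathers were judged not to be responsible. In the limit field, repeated events can be computed exactly.

By time reversal, the chain seen from the end of an event converges to $X_n(-t)$. Let $R(t)\,dt$ be the expected number of events that begin at the same site during $[t,t+dt]$ in this limit. Thus $R$ counts every later event of the cluster at that site. With $J_0$ the Bessel function, put

$$y=2\sqrt\kappa\,t,\qquad\Gamma(y)=\int_0^y(y-y')J_0(y')\,dy'.$$

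**Theorem 3.** *For $t>0$,*

$$R(t)=\sqrt{2\kappa/\Gamma}\;e^{-\varphi\Gamma/2}\;\mathbb E[\zeta_1^+\zeta_2^+], \tag{27}$$

*where $\zeta_1,\zeta_2$ are jointly Gaussian with*

$$\mathbb E\zeta_i=-\sqrt{\varphi/2}\,\Gamma',\qquad\operatorname{Var}\zeta_i=1-\frac{\Gamma'^2}{2\Gamma},\qquad\operatorname{Cov}(\zeta_1,\zeta_2)=\frac{\Gamma'^2}{2\Gamma}-J_0(y).$$

*There is an absolute constant $k_0$ with the following property. For $\varepsilon=1$, any $k_1\ge k_0$ and all sufficiently small $\kappa$, the function $R$ has a local maximum within $\pi/(4\sqrt\kappa)$ of each of the times*

$$t_k=\big(k+\tfrac58\big)\frac{\pi}{\sqrt\kappa},\qquad k=k_0,\dots,k_1.$$

*Proof.* Write $Y=Y_0$ and $\gamma=\gamma_0$. By (14), $\ddot\gamma=2J_0(y)/\beta$, so $\gamma=\sigma^2\Gamma/2$. Stationarity of increments gives

$$\operatorname{Cov}(\dot Y(0),\dot Y(t))=J_0(y)/\beta,\qquad\operatorname{Cov}(Y(t),\dot Y(0))=\operatorname{Cov}(Y(t),\dot Y(t))=\dot\gamma/2 .$$

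The means of $Y(t)$, $\dot Y(0)$ and $\dot Y(t)$ are $-\lambda\gamma$, $0$ and $-\lambda\dot\gamma$. Rice's formula yields

$$R(t)=\sqrt{2\pi\beta}\;\frac{e^{-\lambda^2\gamma/2}}{\sqrt{2\pi\gamma}}\;\mathbb E\big[(-\dot Y(0))^+\,\dot Y(t)^+\bigm|Y(t)=0\big].$$

Gaussian conditioning, with $\zeta_1=-\sqrt\beta\,\dot Y(0)$ and $\zeta_2=\sqrt\beta\,\dot Y(t)$, gives (27).

The ratio $R/\sqrt\kappa$ depends only on $y$ and $\varphi$, and is continuous down to $\varphi=0$. For large $y$,

$$\Gamma=y\int_0^y\frac{J_1(y')}{y'}\,dy'=y+O(y^{-1/2}),\qquad\Gamma'=O(1).$$

Standard Gaussians with correlation $r$ satisfy $\mathbb E[\zeta_1^+\zeta_2^+]=1/(2\pi)+r/4+O(r^2)$. At $\varphi=0$, the asymptotics of $J_0$ therefore give

$$\frac{R}{\sqrt\kappa}=\frac1{\pi\sqrt{2y}}\Big[1-\sqrt{\frac{\pi}{2y}}\,\cos\Big(y-\frac\pi4\Big)+O(1/y)\Big].$$

For all $k\ge k_0$, the value at $y_k=2\pi k+5\pi/4$ strictly exceeds the values at $y_k\pm\pi/2$. Any finite number of these inequalities persists for small $\varphi$. By Lemma 2, $\varphi\to0$ as $\kappa\to0$. ∎

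The spacing $\pi/\sqrt\kappa$ is the period of the fastest mode of the harmonic chain. A unit on top of the tent oscillates about the threshold at this frequency while the tent sinks. The sinking damps the peaks by the factor $e^{-\varphi\Gamma/2}\approx e^{-\varphi\sqrt\kappa t}$. No breather is involved.

## VII. Conclusions & Discussion

We have derived the high-threshold statistics of amplitude extremes in the Morse ring from its deterministic dynamics. The exponential amplitude law and the division of waiting times into two regimes, both observed in Ref. [5], have exact counterparts in (16), (25) and (26). Their constants are fixed by one eigenpair of the transfer operator and by an explicit Gaussian field. We have also obtained the shape of the events, the cluster size law, a Gumbel law, and a formula for repeated events.

The results have definite limits. They concern equilibrium initial data and long rings, and give no error bounds for the values $N=100$ and $u=4$ of Ref. [5]. Local energy thresholds are not treated. Theorem 3 counts all repetitions within a cluster, and we do not claim that its peaks are those seen at $u=4$, where a unit can return to the well between events.

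The main open problem is to pass beyond times of order $\log N$. On that scale a collapsing tent reaches the repulsive wall, and one would have to show that it is unlikely to regain its height. Such an estimate would also be a first step towards the exponential tail of waiting times at a single site, which remains a numerical observation.
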